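\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ak}{\overline{\kappa}}
\newcommand{\al}{\overline{\lambda}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The maximum average connectivity of minimally $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casablanca, Mol and Oellermann~\cite{cmo} showed that minimally $2$-connected graphs have average connectivity less than $9/4$.
They asked for the corresponding bound for minimally $k$-connected graphs, and conjectured that large extremal graphs are bipartite,
with the vertices of degree $k$ forming one of the parts. We show that the average connectivity is always less than $9k/8$, which is best possible.
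For $k\ge 3$ and $n\ge 400k$, we determine the exact maximum over graphs with $n$ vertices and characterize the extremal graphs, proving the conjecture.
We also disprove its strengthening to all $n\ge 2k+1$, proposed by Mol, Oellermann and Oswal~\cite{moo}.
All the results hold for edge-connectivity as well.
\end{abstract}

A $k$-connected graph is \emph{minimally $k$-connected} if it ceases to be $k$-connected whenever an edge is deleted.
\emph{Minimally $k$-edge-connected} graphs are defined analogously. Much of what is known about minimally $k$-connected graphs
(see the survey~\cite{kriesell}) rests on the following theorem of Mader~\cite{mader}.

\begin{theorem}\label{thm-mader}
In a minimally $k$-connected graph, the vertices of degree greater than $k$ induce a forest.
\end{theorem}

Let us call the vertices of degree greater than $k$ \emph{large}, and those of degree $k$ \emph{small}.
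For distinct vertices $u$ and $v$, let $\kappa(u,v)$ be the maximum number of internally disjoint paths between them,
and let $\lambda(u,v)$ be the maximum number of edge-disjoint paths between them.
Adjacent vertices of a minimally $k$-connected graph satisfy $\kappa(u,v)=k$, but other pairs can be much better connected, as in $K_{k,n-k}$.
To see how far this can go, one considers the \emph{average connectivity} of Beineke, Oellermann and Pippert~\cite{bop},
defined for a graph $G$ with $n$ vertices by
$$\ak(G)=\binom{n}{2}^{-1}\sum_{\{u,v\}\subseteq V(G)}\kappa(u,v).$$
The \emph{average edge-connectivity} $\al(G)$ is obtained by writing $\lambda$ in place of $\kappa$.

A minimally $k$-connected graph is \emph{optimal} if it maximizes $\ak$ among minimally $k$-connected graphs with the same number of vertices.
It is \emph{degree-partitioned} if each of its edges joins a small vertex to a large one. We use the same terms for minimally $k$-edge-connected graphs and $\al$.
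Casablanca, Mol and Oellermann~\cite{cmo} dealt with the case $k=2$.

\begin{theorem}\label{thm-cmo}
Every minimally $2$-connected graph $G$ satisfies $\ak(G)<9/4$, and if $G$ is optimal and has at least five vertices, then it is degree-partitioned.
The same holds for minimally $2$-edge-connected graphs and $\al$.
\end{theorem}

They left the upper bound for $k\ge 3$ as an open problem, and proposed the following (Conjectures 4.1 and 4.2 of~\cite{cmo}).

\begin{conjecture}\label{conj-cmo}
For every $k\ge 3$, there exists $n_0$ such that all optimal minimally $k$-connected graphs and all optimal minimally $k$-edge-connected graphs
with at least $n_0$ vertices are degree-partitioned.
\end{conjecture}

Mol, Oellermann and Oswal~\cite{moo} proved the bound $9k/8$ for degree-partitioned graphs, and for every $k\ge 3$ they constructed
infinite families of such graphs whose average connectivity or edge-connectivity tends to $9k/8$. The bound for general graphs remained open.
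They further conjectured that one can take $n_0=2k+1$.

This stronger conjecture does not hold. Let $k=6$ and $n=13$. The only degree-partitioned candidate is $K_{6,7}$, in which $15$ pairs of vertices have connectivity $7$
and all others have connectivity $6$. Now take a cycle of length $9$ and add four vertices adjacent to the whole cycle.
The resulting graph is minimally $6$-connected, and six of its pairs have connectivity $9$. Since $6\cdot 3>15$, its average connectivity is larger.
More generally, we have the following.

\begin{theorem}\label{thm-small}
If $k\ge 6$ and $2k+1\le n\le 5k/2-2$, then no optimal minimally $k$-connected or minimally $k$-edge-connected graph with $n$ vertices is degree-partitioned.
\end{theorem}

Hence, a bound valid for all $n$ cannot be obtained by reducing to degree-partitioned graphs of the same order. Nevertheless, the expected bound is correct.

\begin{theorem}\label{thm-bound}
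Every minimally $k$-connected graph $G$ with $n$ vertices satisfies
$$\ak(G)\le k+\frac{k(n-2)^2}{8n(n-1)}<\frac{9k}{8}.$$
The same holds for minimally $k$-edge-connected graphs and $\al$.
\end{theorem}

The exact maximum also depends on how evenly the edges can be distributed among the large vertices.
For integers $s\ge 1$ and $b\ge 0$, write $b=qs+r$ with $0\le r<s$, and let
$$P(s,b)=q\binom{s}{2}+\binom{r}{2}.$$
Let $M(n,k)$ be the maximum of $P(s,k(n-2s))$ over all integers $s$ with $1\le s\le n/2$.
Our main result reads as follows.

\begin{theorem}\label{thm-main}
Let $k\ge 3$ and $n\ge 400k$. The maximum average connectivity of a minimally $k$-connected graph with $n$ vertices is $k+M(n,k)/\binom{n}{2}$.
Such a graph is optimal if and only if it is degree-partitioned and
\begin{itemize}
\item the number $s$ of its large vertices satisfies $P(s,k(n-2s))=M(n,k)$,
\item the degrees of any two large vertices differ by at most one, and
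\item any two large vertices $u$ and $v$ satisfy $\kappa(u,v)=\min(\deg u,\deg v)$.
\end{itemize}
The same holds for minimally $k$-edge-connected graphs, with $\lambda$ in place of $\kappa$.
\end{theorem}

Thus Conjecture~\ref{conj-cmo} holds with $n_0=400k$. We have not tried to optimize the constant $400$; by Theorem~\ref{thm-small}, it cannot be replaced by
any number smaller than $5/2$. For large $n$, the maximum has a closed form.

\begin{corollary}\label{cor-formula}
Let $k\ge 3$ and $n=4a+\varepsilon$, where $\varepsilon\in\{-1,0,1,2\}$. If $n$ is sufficiently large in terms of $k$, then the maximum in Theorem~\ref{thm-main} is given by
$$M(n,k)=\begin{cases} ka(a-1)+\binom{\varepsilon k}{2}&\text{if $\varepsilon\ge 0$,}\\[1mm] k(a-1)^2+\binom{k}{2}&\text{if $\varepsilon=-1$.}\end{cases}$$
\end{corollary}

The main new ingredient is an inequality showing that well-connected pairs of vertices force a minimally $k$-connected graph to have fewer edges.
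The \emph{maximum average degree} of a graph is the largest average degree of a non-empty subgraph.

\begin{theorem}\label{thm-edges}
Let $G$ be a minimally $k$-connected graph with $n$ vertices. Let $R$ be the graph on $V(G)$ in which $u$ and $v$ are adjacent if $\kappa(u,v)>k$,
and let $\rho$ be the maximum average degree of $R$. Then
$$|E(G)|\le k(n-1-\rho).$$
The same holds for minimally $k$-edge-connected graphs, with $\lambda$ in place of $\kappa$.
\end{theorem}

Theorems~\ref{thm-bound} and \ref{thm-edges} are proved in Section~\ref{sec-count}, and Theorem~\ref{thm-main} in Section~\ref{sec-struct}.
We return to Theorem~\ref{thm-small} and Corollary~\ref{cor-formula} in Section~\ref{sec-appl}.

\section{Proof outline}

For degree-partitioned graphs, the argument of~\cite{cmo,moo} is the following. If there are $s$ large vertices, then their degrees exceed $k$ by $k(n-2s)$ in total.
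Only pairs of large vertices can have connectivity greater than $k$, and the connectivity of a pair is at most the smaller of the two degrees.
Hence, the connectivities exceed $k$ by at most $\frac{k}{2}(s-1)(n-2s)$ in total. This is largest for $s\approx n/4$, and gives the bound $9k/8$.

In general, Theorem~\ref{thm-mader} allows up to $s-1$ further edges between the large vertices, and the same computation only gives $k+\frac{k^2}{8(k-1)}$.
We need to show that such edges do not help. Fix a large vertex $w$, and let $A$ consist of $w$ and its neighbors in $R$.
Every vertex outside of $A$, no matter how large its degree is, is cut off from $w$ by a separator of size $k$, and so it has at most $k$ neighbors in $A$.
From the point of view of $w$, it therefore behaves like a small vertex. Using Theorem~\ref{thm-mader}, we deduce that at most $k(n-|A|)$ edges have an end outside of $A$.

For edge-connectivity, the set $A$ is independent, and an even simpler count suffices. For vertex-connectivity, $A$ may contain many edges.
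However, if $uz$ is such an edge, then $w$ belongs to every minimum separator between $u$ and $z$.
It thus occupies a place in the separator that we use for $z$ when we count from the point of view of $u$.
On average over the vertices of a densest subgraph of $R$, these savings pay for all the edges inside the sets $A$. This gives Theorem~\ref{thm-edges}, and Theorem~\ref{thm-bound} follows.

For Theorem~\ref{thm-main}, we first construct graphs attaining the claimed value (Section~\ref{sec-constr}).
In any graph that does at least as well, $R$ contains a clique on well over half of the large vertices.
We then show that any edge not incident with this clique causes a strict loss (Section~\ref{sec-struct}).

\section{Notation and auxiliary results}\label{sec-def}

Graphs are finite and have no loops or parallel edges. We write $e(G)$ for the number of edges of $G$, $G[U]$ for the subgraph induced by a set $U$,
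and $N_G(v)$ for the set of neighbors of a vertex $v$. Degrees without a subscript are taken in $G$.

Our results come in two versions. In the \emph{vertex version}, $G$ is minimally $k$-connected and $\nu$ stands for $\kappa$.
In the \emph{edge version}, $G$ is minimally $k$-edge-connected and $\nu$ stands for $\lambda$.
In both versions, $n=|V(G)|$, the set of large vertices is denoted by $F$, and $x(v)=\deg v-k$ is the \emph{excess} of a vertex $v$. The \emph{surplus} of $G$ is
$$X(G)=\sum_{\{u,v\}\subseteq V(G)}(\nu(u,v)-k),$$
so that the average of $\nu$ equals $k+X(G)/\binom{n}{2}$.

Let $R$ be the graph on $V(G)$ whose edges are the pairs $uv$ with $\nu(u,v)>k$, and let $\rho$ be its maximum average degree.
Both ends of every edge of $R$ belong to $F$, and
\begin{equation}\label{eq-min}
X(G)\le\sum_{uv\in E(R)}\min(x(u),x(v)).
\end{equation}
The graphs $G$ and $R$ have no common edge. Indeed, if $uv\in E(G)$, then $G-uv$ can be disconnected by deleting at most $k-1$ vertices (edges, in the edge version).
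The same deletion leaves $G$ connected, so it separates $u$ from $v$ in $G-uv$, and $\nu(u,v)\le k$.

\begin{lemma}\label{lemma-levels}
In both versions, $2X(G)\le\rho\,(2e(G)-kn)$.
\end{lemma}
\begin{proof}
For $j\ge 1$, let $U_j=\{v:x(v)\ge j\}$. The right-hand side of (\ref{eq-min}) equals $\sum_j e(R[U_j])$, which is at most $\frac{\rho}{2}\sum_j|U_j|$.
Furthermore, $\sum_j|U_j|=\sum_v x(v)=2e(G)-kn$.
\end{proof}

In the vertex version, let $G^+=G\cup R$. The next lemma says that small separators of $G$ remain separators in $G^+$.
Observations of this kind are standard in the study of $k$-blocks~\cite{cdhh}.

\begin{lemma}\label{lemma-sep}
In the vertex version, let $w$ and $z$ be distinct vertices that are not adjacent in $R$.
\begin{itemize}
\item[(a)] If $wz\notin E(G)$, then some set of $k$ vertices other than $w$ and $z$ separates $w$ from $z$ in $G^+$.
\item[(b)] If $wz\in E(G)$, then some set of $k-1$ vertices other than $w$ and $z$ separates $w$ from $z$ in $G^+-wz$.
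\item[(c)] In $G^+$, the vertex $z$ has at most $k$ neighbors in $N_R(w)\cup\{w\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G'=G$ in case (a), and $G'=G-wz$ in case (b). Since $\kappa(w,z)=k$, Menger's theorem gives a set $S$ of the required size separating $w$ from $z$ in $G'$.
Consider an edge $uv$ of $R$ with $u,v\notin S$, and $k+1$ internally disjoint paths between $u$ and $v$ in $G$.
At most $|S|$ of them meet $S$, and in case (b), at most one uses the edge $wz$. Hence, one of the paths lies in $G'-S$.
Adding the edges of $R$ therefore does not merge any components of $G'-S$, which proves (a) and (b).
Since $S$ contains all common neighbors of $w$ and $z$ in $G^+$, (c) follows.
\end{proof}

We also need some properties of the function $P$. The inequality in (b) goes back to~\cite{bop}, and was used for the same purpose in~\cite{cmo}.

\begin{lemma}\label{lemma-P}
Let $s\ge 1$ and $b,b'\ge 0$ be integers, and let $r$ be the remainder of $b$ modulo $s$.
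\begin{itemize}
\item[(a)] $P(s,b)+P(s,b')\le P(s,b+b')$. If $s\ge 2$ and $b'\ge 2$, then $P(s,b')>0$.
\item[(b)] If $t\le s$ and $x_1,\ldots,x_t$ are nonnegative integers with sum $b$, then $\sum_{i<j}\min(x_i,x_j)\le P(s,b)$.
For $t=s$, equality holds if and only if any two of the integers differ by at most one.
\item[(c)] $P(s,b)=\frac12(s-1)b-\frac12r(s-r)$.
\end{itemize}
\end{lemma}
\begin{proof}
The number $P(s,b)$ is the sum of the remainders of $0,1,\ldots,b-1$ modulo $s$. The remainders of any $b'$ consecutive integers have sum at least $P(s,b')$, and (a) follows.

For (b), let $a_\ell$ be the number of indices $i$ with $x_i\ge\ell$. We have $a_\ell\le s$ and $\sum_{\ell\ge 1}a_\ell=b$, and thus by (a),
$$\sum_{i<j}\min(x_i,x_j)=\sum_{\ell\ge1}\binom{a_\ell}{2}=\sum_{\ell\ge1}P(s,a_\ell)\le P(s,b).$$
Suppose that $t=s$. If the integers $x_i$ differ by at most one, then equality is immediate. Otherwise, there are distinct indices with $s>a_\ell\ge a_{\ell'}>0$.
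Increasing $a_\ell$ by one and decreasing $a_{\ell'}$ by one strictly increases the sum of the binomial coefficients, and the new sum is still at most $P(s,b)$ by (a).

Finally, (c) follows by substituting $qs=b-r$ into the definition of $P$.
\end{proof}

\begin{lemma}\label{lemma-M}
If $k\ge 3$ and $n\ge 400k$, then $M(n,k)\ge 0.99\cdot k(n-2)^2/16$. Furthermore, every $s$ attaining the maximum in the definition of $M(n,k)$ satisfies $3n/13\le s\le n/3$.
\end{lemma}
\begin{proof}
Let $r$ be the remainder of $k(n-2s)$ modulo $s$. By Lemma~\ref{lemma-P}(c),
\begin{equation}\label{eq-P}
P(s,k(n-2s))=\frac{k(n-2)^2}{16}-k\left(s-\frac{n+2}{4}\right)^2-\frac{r(s-r)}{2}.
\end{equation}
For $s=\lfloor n/4\rfloor$, we have $r=k(n-4s)\le 3k$, and the two subtracted terms are at most $2k$ and $3kn/8$, respectively. Since $n\ge 1200$, we get
$$M(n,k)\ge\frac{k(n-2)^2}{16}-\frac{2kn}{5}\ge 0.99\cdot\frac{k(n-2)^2}{16}.$$
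By (\ref{eq-P}) and the first of these inequalities, every $s$ attaining the maximum satisfies $|s-(n+2)/4|\le\sqrt{2n/5}\le n/52$, which implies the second claim.
\end{proof}

\section{Counting the edges}\label{sec-count}

We begin with the edge version of Theorem~\ref{thm-edges}. Here, $u$ and $v$ are adjacent in $R$ exactly when no edge cut of size $k$ separates them.
Consequently, every component of $R$ is a complete graph. The following count is standard, and it can also be read off from a Gomory--Hu tree~\cite{gh}.

\begin{lemma}\label{lemma-classes}
In the edge version, if $R$ has $m$ components, then $e(G)\le k(m-1)$.
\end{lemma}
\begin{proof}
Start with the partition of $V(G)$ that has a single part. As long as some part contains vertices of two different components of $R$,
choose an edge cut of size $k$ separating two such vertices, and refine the partition by the two sides of the cut.
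No component of $R$ is ever split, and each step increases the number of parts. After at most $m-1$ steps, the parts are the components of $R$.
Every edge of $G$ joins different components of $R$, and thus it belongs to one of the chosen cuts.
\end{proof}

Let us turn to the vertex version. For $w\in F$, let $A_w=N_R(w)\cup\{w\}$, and note that $A_w\subseteq F$.
For an edge $uz$ of $G$, let $\gamma(uz)=|N_R(u)\cap N_R(z)|$. This number is zero unless both $u$ and $z$ are large.

\begin{lemma}\label{lemma-local}
In the vertex version, for every $w\in F$, the number of edges of $G$ with at least one end outside of $A_w$ is at most
$$k(n-|A_w|)-\sum_{z\in N_G(w)}\gamma(wz).$$
\end{lemma}
\begin{proof}
Write $A=A_w$. For $z\in F\setminus A$, define
$$\ell(z)=\begin{cases}|N_G(z)\cap A|+\gamma(wz)&\text{if $wz\in E(G)$,}\\ |N_G(z)\cap A|&\text{otherwise.}\end{cases}$$
The sets $N_G(z)\cap A$ and $N_R(z)\cap N_R(w)$ are disjoint subsets of $N_{G^+}(z)\cap A$. Hence, $\ell(z)\le k$ by Lemma~\ref{lemma-sep}(c).

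Let $T$ be a component of $G[F\setminus A]$. By Theorem~\ref{thm-mader}, $T$ is a tree and no vertex of $A$ has two neighbors in $T$.
We claim that at most one vertex $z$ of $T$ has $\ell(z)=k$. Suppose that there are two such vertices $z$ and $z'$.
They are not both adjacent to $w$ in $G$, so we can assume that $wz\notin E(G)$.
Then $S=N_G(z)\cap A$ consists of $k$ common neighbors of $w$ and $z$ in $G^+$. By Lemma~\ref{lemma-sep}(a), the set $S$ separates $w$ from $z$ in $G^+$.

Since $\ell(z')>0$, the vertex $z'$ has a neighbor $u\in A$ in $G$. As $u$ has only one neighbor in $T$, we have $u\notin S$.
Follow $T$ from $z$ to $z'$, then the edge $z'u$, and then, unless $u=w$, the edge $uw$ of $R$. This is a path from $z$ to $w$ in $G^+-S$, a contradiction.

The claim implies that
$$e(T)+\sum_{z\in V(T)}\ell(z)\le (|V(T)|-1)+(k-1)|V(T)|+1=k|V(T)|.$$
Sum this inequality over all components $T$. Every neighbor $z$ of $w$ in $G$ with $\gamma(wz)>0$ belongs to $F\setminus A$.
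Therefore, at most $k|F\setminus A|-\sum_{z\in N_G(w)}\gamma(wz)$ edges of $G[F]$ have an end outside of $A$.
Each edge of $G$ not in $G[F]$ is incident with a small vertex, so there are at most $k(n-|F|)$ such edges. The lemma follows.
\end{proof}

Averaging over $w$ now removes the edges inside the sets $A_w$ from the count.

\begin{proof}[Proof of Theorem~\ref{thm-edges}]
In the edge version, the largest component of $R$ has $\rho+1$ vertices. Hence, $R$ has at most $n-\rho$ components, and we apply Lemma~\ref{lemma-classes}.

Consider the vertex version. If $F=\emptyset$, then $\rho=0$ and $e(G)=kn/2\le k(n-1)$. Otherwise, choose a non-empty set $U\subseteq F$ such that $R[U]$ has average degree $\rho$.
For $w\in U$, let $m_w$ be the number of edges of $G[A_w]$ with at least one end in $U$.
By Theorem~\ref{thm-mader}, the number of the other edges of $G[A_w]$ is at most $|A_w\setminus U|\le k|A_w\setminus U|$. Together with Lemma~\ref{lemma-local}, this gives
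\begin{equation}\label{eq-w}
e(G)\le k(n-|A_w\cap U|)+m_w-\sum_{z\in N_G(w)}\gamma(wz).
\end{equation}

Let $E_U$ be the set of edges of $G$ with at least one end in $U$. Suppose that an edge $uz\in E_U$ belongs to $G[A_w]$.
Since $uz\notin E(R)$, the vertex $w$ is distinct from $u$ and $z$, and thus $w\in N_R(u)\cap N_R(z)$. It follows that
$$\sum_{w\in U}m_w\le\sum_{uz\in E_U}\gamma(uz)\le\sum_{w\in U}\sum_{z\in N_G(w)}\gamma(wz).$$
The average of $|A_w\cap U|$ over $w\in U$ is $\rho+1$. Averaging (\ref{eq-w}) over $w\in U$, we conclude that $e(G)\le k(n-1-\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
In both versions, Lemma~\ref{lemma-levels} and Theorem~\ref{thm-edges} give
$$2X(G)\le k\rho\,(n-2-2\rho)\le\frac{k(n-2)^2}{8}.$$
It remains to divide by $n(n-1)$.
\end{proof}

\section{Finding optimal graphs}\label{sec-constr}

The constructions of~\cite{moo} cover an infinite set of orders. For an exact result, we need a construction for every order,
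and with some freedom in the number of large vertices.

\begin{lemma}\label{lemma-constr}
Let $k\ge 3$, $s\ge 70k$ and $3s\le n\le 13s/3$. There exists a graph $G$ with $n$ vertices that is both minimally $k$-connected and minimally $k$-edge-connected,
and satisfies $X(G)=P(s,k(n-2s))$ in both versions.
\end{lemma}
\begin{proof}
We call the elements of $\ZZ_s$ \emph{points}, and a set of consecutive points an \emph{arc}. Let $g=3k-3$ and $m=n-3s$, so that $0\le m\le 4s/3$.
Consider the following $2s+m$ sets of size $k$, called \emph{blocks}:
\begin{align*}
B_i&=\{i,i+1,\ldots,i+k-2\}\cup\{i+2k-2\}&&\text{for $i\in\ZZ_s$,}\\
B'_i&=\{i,i+1,\ldots,i+k-2\}\cup\{i+g\}&&\text{for $i\in\ZZ_s$,}\\
I_j&=\{p_j,p_j+1,\ldots,p_j+k-1\}&&\text{for $0\le j<m$,}
\end{align*}
where $p_j=\lfloor js/m\rfloor$. Blocks with different names are regarded as different, even if they are equal as sets.
Let $G$ be the bipartite incidence graph of the points and the blocks. It has $n$ vertices, and every block has degree $k$.

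For an arc with $a$ points, the number of indices $j$ such that $p_j$ lies in the arc is the number of integers in a half-open real interval of length $am/s$.
Hence, it equals $\lfloor am/s\rfloor$ or $\lceil am/s\rceil$. In particular, the degrees of any two points differ by at most one,
and they lie between $2k$ and $2k+\lceil 4k/3\rceil$.

\medskip\noindent\textbf{Claim 1.} \emph{For every point $u$, we can choose a representative point in each block containing $u$,
so that the representatives are distinct and belong to $\{u\pm1,\ldots,u\pm g\}$.}\medskip

Shift the labels so that $u=0$; this preserves the bound on the number of points $p_j$ in an arc.
For $0\le d\le k-2$, represent $B_{-d}$ by $2k-2-d$ and $B'_{-d}$ by $g-d$. Represent $B_{-(2k-2)}$ by $-(2k-2)$ and $B'_{-g}$ by $-g$.
These representatives are distinct, and their absolute values are between $k$ and $g$.

The blocks $I_j$ containing $0$ are subsets of $\{-(k-1),\ldots,k-1\}$. Consider a non-empty family of them, and let $a\le k$ be the size of the shortest arc containing their first points.
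The union of the family contains $a+k-2$ non-zero points. The family has at most $\lceil 4a/3\rceil\le a+\lceil k/3\rceil\le a+k-2$ members.
Hall's theorem now provides the remaining representatives.

\medskip\noindent\textbf{Claim 2.} \emph{If $W$ is an arc with $2g$ points and $u$ is a point not in $W$, then $G$ contains $\deg u$ paths from $u$ to $W$ that pairwise share only $u$.}\medskip

Label the points by $0,\ldots,s-1$ so that $u=0$ and $W=\{p+1,\ldots,p+2g\}$, where $0\le p\le s-1-2g$.
Each path starts by going from $u$ through a block containing $u$ to the representative $i$ of this block.
If $1\le i\le g$, it continues along $i,B'_i,i+g,B'_{i+g},\ldots$ until it is in $\{p+1,\ldots,p+g\}$.
If $s-g\le i\le s-1$, it continues along $i,B'_{i-g},i-g,B'_{i-2g},\ldots$ until it is in $\{p+g+1,\ldots,p+2g\}$.

The points and blocks used by the continuations of the first kind lie within $\{1,\ldots,p+g\}$, and those used by the continuations of the second kind lie within $\{p+g+1,\ldots,s-1\}$.
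In particular, none of these blocks contains $u$. Two continuations of the same kind are disjoint, as their labels belong to different residue classes modulo $g$. This proves Claim~2.

\medskip\noindent\textbf{Claim 3.} \emph{For every set $Z\subseteq V(G)$ with $|Z|<10k/3$, there exists an arc $W$ with $2g$ points such that $W\setminus Z$ is contained in one component of $G-Z$.}\medskip

Choose ten disjoint arcs with $7k$ points each. To each such arc $J$, assign the points of $J$ and the blocks $B_i$ with $i\in J$.
Since $|Z|<10(k-2)$, we can choose $J$ so that at most $k-3$ of the vertices assigned to it belong to $Z$. Let $W$ consist of the last $2g=6k-6$ points of $J$.

Let $y$ and $y+d$ be consecutive elements of $W\setminus Z$. The $d-1$ points between them belong to $Z$, so $d\le k-2$.
The $k-1-d$ blocks $B_i$ with $y+d-k+2\le i\le y$ contain both $y$ and $y+d$, and they are assigned to $J$.
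As $(d-1)+(k-1-d)>k-3$, one of these blocks does not belong to $Z$. This proves Claim~3.

\medskip

Let $u$ and $v$ be distinct points, and let $Z\subseteq V(G)\setminus\{u,v\}$ have size less than $\min(\deg u,\deg v)$.
Then $|Z|\le 2k+\lceil 4k/3\rceil-1<10k/3$; let $W$ be the arc given by Claim~3. By Claim~2, each of $u$ and $v$ either belongs to $W\setminus Z$, or is joined to it by a path in $G-Z$.
Hence, $Z$ does not separate $u$ from $v$, and Menger's theorem gives
$$\kappa(u,v)=\lambda(u,v)=\min(\deg u,\deg v).$$

If we delete fewer than $k$ vertices from $G$, then the remaining points lie in one component, and each remaining block is adjacent to one of them.
Thus $G$ is $k$-connected, and therefore also $k$-edge-connected. It is minimal in both senses, since every edge has an end of degree $k$.
The excesses of the $s$ points have sum $k(n-s)-ks=k(n-2s)$, and $X(G)=P(s,k(n-2s))$ by Lemma~\ref{lemma-P}(b).
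\end{proof}

\section{The structure}\label{sec-struct}

We now prove the matching upper bounds. In the edge version, no assumption on the number of vertices is needed.

\begin{lemma}\label{lemma-edgestruct}
In the edge version with $k\ge 2$, suppose that the largest component of $R$ has $c\ge 2$ vertices.
Then $c\le n/2$ and $X(G)\le P(c,k(n-2c))$. If equality holds in the latter bound, then $G$ is degree-partitioned.
\end{lemma}
\begin{proof}
Let $C$ be the vertex set of a largest component of $R$, and let $\sigma=k(n-c)-e(G)$. By Lemma~\ref{lemma-classes}, $\sigma\ge 0$.
The sum of the excesses of all vertices is $k(n-2c)-2\sigma$, and so $c\le n/2$.
Apply Lemma~\ref{lemma-P}(b) with $s=c$ to each component of $R$. By (\ref{eq-min}) and Lemma~\ref{lemma-P}(a),
$$X(G)\le P(c,k(n-2c)-2\sigma)\le P(c,k(n-2c)),$$
and the second inequality is strict unless $\sigma=0$.

Suppose that $X(G)=P(c,k(n-2c))$. Then $e(G)=k(n-c)$, and by Lemma~\ref{lemma-classes}, all vertices outside of $C$ are isolated in $R$.
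Let $b$ be the sum of their excesses. We have $X(G)\le P(c,k(n-2c)-b)$, and thus $b\le 1$ by Lemma~\ref{lemma-P}(a).
Since $C$ is independent in $G$, summing the degrees outside of $C$ gives $k(n-c)+b=e(G)+e(G-C)$. That is, $e(G-C)=b$.

If $b=1$, let $z\notin C$ be the vertex of degree $k+1$. Some edge cut of size $k$ separates $z$ from a vertex of $C$, and its side $Y$ containing $z$ is disjoint from $C$.
However, the number of edges leaving $Y$ is $k|Y|+1-2e(G[Y])$. This equals $k+1$ if $|Y|=1$, and it is at least $2k-1>k$ otherwise, a contradiction.
Hence $b=0$, which means that $F=C$ and $G$ is degree-partitioned.
\end{proof}

In the vertex version, we obtain the same conclusion when one clique of $R$ contains most of the large vertices.
Note that if $C$ is a maximal clique of $R$ and $z\notin C$, then $z$ is not adjacent in $R$ to some $w\in C$. Since $C\subseteq N_R(w)\cup\{w\}$, Lemma~\ref{lemma-sep}(c) gives
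\begin{equation}\label{eq-clique}
|N_G(z)\cap C|+|N_R(z)\cap C|\le k.
\end{equation}

\begin{lemma}\label{lemma-vertexstruct}
In the vertex version with $k\ge 2$, let $C\subseteq F$ be a maximal clique of $R$, let $c=|C|$ and $t=|F\setminus C|$, and suppose that $8k+4t<3c$.
Then $c\le n/2$ and $X(G)\le P(c,k(n-2c))$. If equality holds in the latter bound, then $G$ is degree-partitioned.
\end{lemma}
\begin{proof}
For $z\notin C$, let $\delta(z)=k-|N_G(z)\cap C|$. By (\ref{eq-clique}), we have $\delta(z)\ge|N_R(z)\cap C|\ge 0$.
Let $D=\sum_{z\notin C}\delta(z)$ and $b=\sum_{z\notin C}x(z)$. Since $C$ is independent in $G$,
\begin{equation}\label{eq-D}
\sum_{v\in C}x(v)=k(n-2c)-D\qquad\text{and}\qquad b=2e(G-C)-D.
\end{equation}
In particular, $c\le n/2$. Let $X'$ be the contribution to $X(G)$ of the pairs that are not contained in $C$. By Lemma~\ref{lemma-P}(b) and (a),
\begin{equation}\label{eq-split}
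\begin{aligned}
X(G)&\le P(c,k(n-2c)-D)+X'\\
&\le P(c,k(n-2c))-P(c,D)+X'.
\end{aligned}
\end{equation}

If $t=0$, then $X'=0$, $b=0$ and $D=2e(G-C)$. The required bound follows. In the case of equality we have $P(c,D)=0$, and since $D$ is even, $D=0$.
Thus $G-C$ has no edges, and $G$ is degree-partitioned. Hence, assume that $t\ge 1$. By (\ref{eq-split}), it suffices to show that $X'<P(c,D)$.

First, we claim that $\delta(z)\ge 1$ for every $z\in F\setminus C$. Otherwise, the set $S=N_G(z)\cap C$ has size $k$, and $z$ has a further neighbor $y\notin C$ in $G$.
Since $G-z$ is connected, it contains a path $Q$ from $y$ to a vertex $u\in C$, with no other vertex in $C$.
Let $w=u$ if $u\in S$, and let $w$ be any vertex of $S$ otherwise. The $k-1$ vertices of $S\setminus\{w\}$ are common neighbors of $w$ and $z$ in $G^+$,
so they form the separator given by Lemma~\ref{lemma-sep}(b). But this separator is avoided by the path consisting of the edge $zy$, the path $Q$ and, if $u\neq w$, the edge $uw$ of $R$.
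This contradiction proves the claim.

Let $\mu$ be the maximum of $\delta(z)$ over $z\in F\setminus C$. By the claim, $1\le\mu\le k$ and $\sum_{z\in F\setminus C}\delta(z)\ge\mu+t-1$.
A small vertex $z$ has degree $\delta(z)$ in $G-C$, and $G[F\setminus C]$ has at most $t-1$ edges by Theorem~\ref{thm-mader}. Therefore,
$$e(G-C)\le\sum_{z\notin F}\delta(z)+t-1\le D-\mu.$$
Each large vertex has positive excess, and so (\ref{eq-D}) gives
\begin{equation}\label{eq-b}
1\le t\le b\le D-2\mu.
\end{equation}

A vertex $z\in F\setminus C$ has at most $\mu$ neighbors in $C$ in the graph $R$, and each of the corresponding pairs contributes at most $x(z)$ to $X'$.
A pair $\{z,z'\}\subseteq F\setminus C$ contributes at most $(x(z)+x(z'))/2$. Consequently,
$$X'\le b\left(\mu+\frac{t-1}{2}\right)<D\cdot\frac{2\mu+t-1}{2}.$$
If $D\le c$, then we use $2\mu+t\le D$ from (\ref{eq-b}) to obtain $X'<\binom{D}{2}=P(c,D)$.
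If $D>c$, then we use $2\mu+t\le 2k+t<3c/4$ and Lemma~\ref{lemma-P}(c) to obtain
$$X'<D\left(\frac{3c}{8}-\frac12\right)\le\frac{(c-1)D}{2}-\frac{c^2}{8}\le P(c,D).$$
This finishes the proof.
\end{proof}

Next, we show that such a clique exists whenever the surplus is close to the bound of Theorem~\ref{thm-bound}.

\begin{lemma}\label{lemma-stab}
In the vertex version, suppose that $k\ge 3$, $n\ge 400k$ and $X(G)\ge 0.99\cdot k(n-2)^2/16$.
Then $R$ has a maximal clique $C\subseteq F$ such that $8k+4|F\setminus C|<3|C|$.
\end{lemma}
\begin{proof}
Let $h=|F|-1$. Since $X(G)>0$, we have $h\ge\rho>0$. By Theorem~\ref{thm-mader}, $e(G)\le k(n-|F|)+h$. Hence, Lemma~\ref{lemma-levels} gives
\begin{equation}\label{eq-stab}
0.99\cdot\frac{k(n-2)^2}{8}\le 2X(G)\le\rho\,\bigl(k(n-2)-2(k-1)h\bigr).
\end{equation}
In particular, $h\ge\rho\ge 0.99(n-2)/8\ge 49k$. Furthermore,
$$h\,\bigl(k(n-2)-2(k-1)h\bigr)\le\frac{k^2(n-2)^2}{8(k-1)}\le\frac32\cdot\frac{k(n-2)^2}{8},$$
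and a comparison with (\ref{eq-stab}) shows that $\rho\ge 0.66h$.

Any two vertices whose degrees in $R$ exceed $(|F|+k)/2$ have more than $k$ common neighbors in $R$, and thus they are adjacent in $R$ by Lemma~\ref{lemma-sep}(c).
Let $C\subseteq F$ be a maximal clique of $R$ containing all such vertices. By (\ref{eq-clique}), every set $U\subseteq V(G)$ satisfies
\begin{align*}
2e(R[U])&\le(|C|-1)\,|U\cap C|+\sum_{z\in U\setminus C}(\deg_R z+k)\\
&\le(|C|-1)\,|U\cap C|+\frac{|F|+3k}{2}\,|U\setminus C|.
\end{align*}
Therefore, $\rho\le\max(|C|-1,(|F|+3k)/2)$. As $h\ge 49k$, we have $(|F|+3k)/2<0.55h<\rho$, and so $|C|-1\ge\rho\ge 0.66h$.
It follows that $|F\setminus C|\le 0.34h$, and
$$8k+4|F\setminus C|\le 0.17h+1.36h<3|C|,$$
as required.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $s$ attain the maximum in the definition of $M(n,k)$. By Lemma~\ref{lemma-M}, we have $3s\le n\le 13s/3$, and in particular $s\ge 70k$.
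Thus Lemma~\ref{lemma-constr} gives a graph with surplus $M(n,k)$ in both versions.

Conversely, suppose that $X(G)\ge M(n,k)$. By Lemma~\ref{lemma-M}, the surplus is positive, and so $R$ has an edge.
In the edge version, we apply Lemma~\ref{lemma-edgestruct}. In the vertex version, Lemmas~\ref{lemma-M} and \ref{lemma-stab} enable us to apply Lemma~\ref{lemma-vertexstruct}.
In both cases, we obtain $c\le n/2$ such that
$$X(G)\le P(c,k(n-2c))\le M(n,k).$$
Hence, equality holds throughout, and $G$ is degree-partitioned. This determines the maximum and shows that every optimal graph is degree-partitioned.

Finally, let $G$ be degree-partitioned with $s$ large vertices. Their excesses have sum $k(n-2s)$, and thus
$$X(G)\le\sum_{\{u,v\}\subseteq F}\min(x(u),x(v))\le P(s,k(n-2s))\le M(n,k).$$
By Lemma~\ref{lemma-P}(b), the three conditions in the statement say exactly that these three inequalities are tight.
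\end{proof}

\section{Large and small orders}\label{sec-appl}

When $n$ is large compared to $k$, the last term of (\ref{eq-P}) decides which number of large vertices is the best.

\begin{proof}[Proof of Corollary~\ref{cor-formula}]
Fix $k$ and let $n$ tend to infinity. For an integer $s$, write $\eta=n-4s$. By the proof of Lemma~\ref{lemma-M}, we only need to consider values with $\eta=O(\sqrt n)$,
and for these we have $k|\eta|<s$. Since $k(n-2s)=2ks+k\eta$, equation (\ref{eq-P}) becomes
$$P(s,k(n-2s))=\frac{k(n-2)^2}{16}-\frac{k(\eta+2)^2}{16}-\frac{k|\eta|(s-k|\eta|)}{2}.$$
The two subtracted terms have sum $(1+o(1))k|\eta|n/8+O(1)$. Hence, for large $n$, the maximum is attained when $|\eta|$ is as small as possible subject to $\eta\equiv n\pmod 4$.
If $n\equiv 2\pmod 4$, then the displayed formula gives the same value for $\eta=2$ and $\eta=-2$.
In all cases, we can therefore take $s=a$, and $M(n,k)=P(a,2ka+\varepsilon k)$.
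This equals $2k\binom{a}{2}+\binom{\varepsilon k}{2}$ if $\varepsilon\ge 0$, and $(2k-1)\binom{a}{2}+\binom{a-k}{2}=k(a-1)^2+\binom{k}{2}$ if $\varepsilon=-1$.
\end{proof}

When $n$ is close to $2k$, degree-partitioned graphs are forced to have too many large vertices.

\begin{proof}[Proof of Theorem~\ref{thm-small}]
Let $d=n-2k$, so that $1\le d\le k/2-2$. Consider a degree-partitioned graph $G$ with $n$ vertices, of which $s$ are large.
A small vertex has $k$ large neighbors, and thus $s\ge k\ge(n+2)/4$. The function $(s-1)(n-2s)$ is decreasing in this range.
By (\ref{eq-min}) and Lemma~\ref{lemma-P}, in both versions we have
$$X(G)\le\frac{k}{2}(s-1)(n-2s)\le\binom{k}{2}d.$$

Let $H$ be obtained from a cycle of length $n-k+2$ by adding $k-2$ pairwise non-adjacent vertices, each adjacent to the whole cycle.
Delete at most $k-1$ vertices from $H$. Some vertex of the cycle remains, so the resulting graph is connected if one of the added vertices remains.
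Otherwise, at most one vertex of the cycle was deleted, and the resulting graph is again connected.
Thus $H$ is $k$-connected. Every edge of $H$ has an end of degree $k$, and so $H$ is both minimally $k$-connected and minimally $k$-edge-connected.

Any two of the added vertices have $n-k+2$ common neighbors, and therefore $X(H)=\binom{k-2}{2}(d+2)$ in both versions. It follows that
\begin{align*}
X(H)-\binom{k}{2}d&=(k-2)(k-3)-(2k-3)d\\
&\ge(k-2)(k-3)-(2k-3)(k/2-2)=k/2>0,
\end{align*}
and $G$ is not optimal.
\end{proof}

Theorems~\ref{thm-small} and \ref{thm-main} do not determine the least value of $n_0$ in Conjecture~\ref{conj-cmo}.
For $5k/2-2<n<400k$, Theorem~\ref{thm-bound} still bounds the average connectivity, but we do not know for which $n$ in this range all optimal graphs are degree-partitioned.

\end{document}
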